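\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Optimal Mediation with Non-Uniform Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the quadratic cheap-talk model of Crawford and Sobel, optimal mediation is
known for the uniform prior. We solve the problem, at every bias, for all
densities whose logarithmic derivative is non-negative, decreasing, and convex.
Low types obtain their ideal actions, middle types are pooled, and each high type
is either revealed or disguised as a low type, with higher types disguised as
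lower ones. The pairing solves two ordinary differential equations, and the
optimal outcome is unique if the density is strictly increasing. The proof carries
the duality and contact-set method of Kolotilin, Corrao, and Wolitzky from
persuasion to mediation. For small biases, we also solve the problem to leading
order for all increasing log-concave and all decreasing log-convex densities. In
both classes, mediation improves on direct talk by a constant factor unless the
prior is uniform.

\medskip
\noindent\emph{JEL Classification:} C72, D82, D83
\end{abstract}
\maketitle

\section{Introduction}

A biased expert can convey more to a decision maker if he speaks through a
mediator who adds noise. In the model of Crawford and Sobel (1982) with quadratic
losses, bias $b<1/2$, and a uniform prior, Goltsman, H\"orner, Pavlov, and
Squintani (2009, henceforth GHPS) showed that the smallest loss a mediator can
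achieve is $b(1-b)/3$. Their argument depends on the inverse hazard rate of the
prior being affine. In that case two moments of the receiver's obedience constraint
determine the value, and every implementable rule that gives the lowest type his
ideal action is optimal. For other priors the whole continuum of obedience
constraints interacts with the sender's truth-telling constraints. To our
knowledge, the optimal rule has remained an open problem for such priors.

This paper solves that problem for a non-parametric class of priors. We use the
approach that Kolotilin, Corrao, and Wolitzky (2022, henceforth KCW) developed for
persuasion. They attach a multiplier to the receiver's first-order condition at each
action, and read the optimal signal off the \emph{contact set} where the dual
constraint binds. Their sender can commit, so he faces no truth-telling constraint.
We show that, once truth-telling is priced, mediation becomes a persuasion problem
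with an endogenous non-linear objective, and that the two families of multipliers
can be found together. We obtain three results.

First, for any prior and any bias below the prior mean, we construct an
implementable \emph{negative assortative} rule. Low types receive their ideal
actions, and an interval of middle types is pooled. Each high type is revealed with
some probability and otherwise receives the ideal action of one particular low type.
The receiver obeys a low recommendation because it may come from a high type. The
higher the high type, the lower his partner.

Second, this rule is optimal, at every bias below the prior mean, whenever the
logarithmic derivative of the density is non-negative, decreasing, and convex. At
larger biases no information can be transmitted. The class contains the increasing
power, exponential, and linear densities, and the uniform density lies on its
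boundary. If the density is strictly increasing, the optimal outcome is unique. It
has a continuum of actions, so no rule with finitely many actions, such as the one in
GHPS, is optimal.

Third, we study small biases under weaker assumptions. Negative assortative rules
are optimal up to $O(b^2)$ for all increasing log-concave densities. For a class
containing all decreasing log-convex densities, the noise should go the other way.
Types should be revealed or pooled with the top, and the optimal loss is
$2b\,\E[\theta(1-\theta)]+O(b^{3/2})$. Under the uniform prior, the ratio of the
mediated to the unmediated loss tends to one as $b\to0$. For every other prior in
these two classes, it stays bounded away from one. We do not obtain the exact optimum
for arbitrary priors.

The closest work is GHPS, from which we take the formulation of the problem and
Lemma \ref{l:ic}. Their bound is also attained through a noisy channel (Blume, Board,
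and Kawamura 2007) and by a suitably biased mediator (Ivanov 2010). Krishna and Morgan
(2004) construct conversations in which low and high types are pooled. These results
concern the uniform prior. For general priors, Ivanov (2014) gives conditions under
which mediation is beneficial, Kov\'a\v{c} and Mylovanov (2009) study the problem
without obedience constraints, and Dilm\'e (2022) studies direct talk with a small
bias. Salamanca (2021) applies duality to mediation with finitely many types, and
Corrao and Dai (2023) study senders with state-independent preferences. The first-order
approach to obedience originates in Kolotilin (2018). The contact-set method, and the
description of nested pairs of states by two differential equations, are ideas of KCW.

\section{Environment}

\subsection{Model}
The state $\theta\in[0,1]$ has distribution $F$, mean $\mu$, and density $f$. We
assume that $f$ is continuous on $[0,1]$, and positive and twice continuously
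differentiable on $(0,1]$. Let $\vp=f'/f$. The sender observes $\theta$, and the
receiver takes an action $a$. The receiver's loss is $(a-\theta)^2$ and the sender's
is $(a-\theta-b)^2$, where $b>0$.

By the revelation principle (Myerson 1982), we may assume that the sender privately
reports a state and the mediator recommends an action. A \emph{rule} is a Markov
kernel $\pi(\cdot|\theta)$ from states to actions in $[0,1]$. Let
\[
m(\theta)=\int a\,\pi(\mathrm{d}a|\theta)\quad\text{and}\quad
\ell(\theta)=\int(a-\theta-b)^2\,\pi(\mathrm{d}a|\theta)
\]
be the mean action and the sender's loss at $\theta$. The \emph{outcome} of a rule is
the joint distribution of $(a,\theta)$. A rule is \emph{implementable} if
\begin{align}
&\ell(\theta)\le\int(a-\theta-b)^2\,\pi(\mathrm{d}a|\theta')
&&\text{for all }\theta,\theta',\tag{IC}\\
&\E[q(a)(a-\theta)]=0&&\text{for all bounded measurable }q.\tag{OB}
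\end{align}
Condition (OB) is the receiver's first-order condition $\E[\theta|a]=a$. An
implementable rule is \emph{optimal} if it minimizes $L=\E[(a-\theta)^2]$. By (OB),
$\E[\ell(\theta)]=L+b^2$, so the two parties agree ex ante on which rule is best.

\subsection{Classes of Priors}
Monotonicity is meant weakly unless we say otherwise. Our main result uses the first
two of the following assumptions.

\begin{assumption}\label{a:lc}
$\vp$ is non-negative and decreasing. That is, $f$ is increasing and log-concave.
\end{assumption}
\begin{assumption}\label{a:cx}
$\vp$ is convex.
\end{assumption}
\begin{assumption}\label{a:up}
$(1-\theta)\vp(\theta)$ is increasing.
\end{assumption}

Assumptions \ref{a:lc} and \ref{a:cx} hold for $f\propto(\theta+\alpha)^\beta$ with
$\alpha,\beta\ge0$, for $f\propto e^{\lambda\theta}$ with $\lambda\ge0$, for truncated
normal densities whose untruncated mean is at least $1$, and for all products of such
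densities. Assumption \ref{a:up} holds for every decreasing log-convex density. The
uniform prior satisfies all three assumptions. A negative bias is handled by
reflecting the state.

\section{Duality}

The sender's loss is linear in the first two moments of the action. The usual
envelope argument therefore gives the following result (GHPS).

\begin{lemma}\label{l:ic}
A rule satisfies (IC) iff $m$ is increasing and
$\ell(\theta)=\ell(0)+2\int_0^\theta(u+b-m(u))\df u$ for all $\theta$.
\end{lemma}

We attach a multiplier $g(\theta)f(\theta)$ to the envelope condition and a
multiplier $q(a)$ to obedience. A third function $\kappa$ serves to organize the
terms. Define
\[
c=1+\frac{(gf)'}{f}\quad\text{and}\quad
T_\theta(a)=2g(\theta)-\kappa(\theta)(a-\theta-2b).
\]
Each state is thus assigned a line $T_\theta$ with slope $-\kappa(\theta)$.

\begin{lemma}\label{l:id}
Let $g,\kappa,q$ be bounded and measurable, with $gf$ absolutely continuous and
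$g(1)=0$. Every implementable rule satisfies
\begin{equation}\label{e:id}
L=g(0)f(0)\ell(0)+\E\big[2bg(\theta)+b^2(\kappa(\theta)-1)\big]+\E[J(a,\theta)],
\end{equation}
where
\[
J(a,\theta)=(c(\theta)-\kappa(\theta))(a-\theta-b)^2+(a-\theta)(q(a)-T_\theta(a)).
\]
\end{lemma}

The middle term in \eqref{e:id} does not depend on the rule. Lower bounds on $L$
thus follow from lower bounds on $\E[J]$.

\section{Contact Set}\label{s:contact}

Minimizing $\E[J]$ subject to (OB) alone is a persuasion problem in what KCW call the
linear receiver case. As they do, we call the set of pairs $(a,\theta)$ such that $a$
minimizes $J(\cdot,\theta)$ the \emph{contact set}. If $g(0)\ge0$, an implementable
rule with $\ell(0)=0$ whose outcome is concentrated on this set is optimal. This
section explains how the contact set suggests the multipliers. The proofs verify them
directly.

Consider a state that is sometimes revealed, and set $\kappa=c$ there. Then
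$J=(a-\theta)(q(a)-T_\theta(a))$. So $a=\theta$ minimizes $J$ when the graph of $q$ lies
below the line $T_\theta$ to the left of $\theta$ and above it to the right. A second
action is in contact with $\theta$ when the line touches the graph there, and the
first-order condition for $J$ says that the line is a tangent.

Suppose the second action is the ideal action $z(\theta)+b$ of a lower type
$z(\theta)$. The graph of $q$ over these actions is then the envelope of the lines, so
$\partial T_\theta(a)/\partial\theta=0$ at $a=z(\theta)+b$. Together with $\kappa=c$,
this gives
\begin{equation}\label{e:dual}
g'=\kappa-1-\vp g,\qquad(\theta-z+b)\,\kappa'=2+2\vp g-3\kappa.
\end{equation}
If $\kappa$ is decreasing, then $q$ is concave over the low actions, and the point of
tangency moves down as $\theta$ moves up. The pairs $(z(\theta),\theta)$ are nested.

Under the uniform prior, \eqref{e:dual} is solved by $g=(1-\theta)/3$ and
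$\kappa=2/3$. All the lines coincide, $J$ vanishes identically when $q$ is their common
value, and \eqref{e:id} reads $L=\ell(0)/3+b(1-b)/3$. This is the bound of GHPS. It
shows why the uniform case says so little about the form of optimal mediation.

\section{Negative Assortative Mediation}

\subsection{The Rule}
Take cutoffs $0<x<y<1$, and let $A=x+b$. Suppose that
\begin{equation}\label{e:pool}
\int_x^y(\theta-A)f(\theta)\df\theta=0.
\end{equation}
Suppose also that continuous functions $z:[y,1]\to[0,x]$ and $\ell:[y,1]\to\mathbb R$
solve, on $[y,1)$,
\begin{equation}\label{e:ode}
bf(z)\,z'=-wf(\theta),\qquad\ell'=2(b+w),\qquad
\text{where } w=\frac{\ell-b^2}{\theta-z+b},
\end{equation}
with boundary conditions
\begin{equation}\label{e:bc}
z(y)=x,\qquad\ell(y)=(y-x)^2,\qquad z(1)=0.
\end{equation}
The associated \emph{negative assortative rule} makes the following recommendations.
\begin{enumerate}
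\item At a low state $\theta\le x$, it recommends $\theta+b$.
\item At a middle state $\theta\in[x,y]$, it recommends $A$.
\item At a high state $\theta\ge y$, it recommends $z(\theta)+b$ with probability
$p(\theta)=w(\theta)/(\theta-z(\theta)-b)$, and $\theta$ otherwise.
\end{enumerate}
Equation \eqref{e:pool} is obedience at $A$. The first equation in \eqref{e:ode} is
obedience at $z+b$, and the second is the sender's envelope condition. Higher actions
are induced at less extreme pairs, a pattern that KCW call single-peaked.

\begin{theorem}\label{t:exist}
If $b<\mu$, a negative assortative rule exists, and every such rule is implementable.
\end{theorem}

\begin{example}
Let the prior be uniform and $b<1/2$. Then $y=x+2b$ and $\ell=2b(\theta-z)$. The
pairing and the cutoff are given by
\[
3(\theta-y)=\theta-z-2b+b\ln\frac{\theta-z}{2b},\qquad
x=\frac{2(1-2b)+b\ln(2b)}{3}.
\]
Integrating the sender's loss gives $L=b(1-b)/3$. So this rule is one of the many
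optimal rules for the uniform prior.
\end{example}

\subsection{Optimality}
Our main result is as follows.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:lc} and \ref{a:cx} hold.
\begin{enumerate}
\item If $b<\mu$, every negative assortative rule is optimal. If in addition $f$ is
strictly increasing, all optimal rules have the same outcome.
\item If $b\ge\mu$, every implementable rule recommends $\mu$ almost surely.
\end{enumerate}
\end{theorem}

Part (2) is simple and is in the spirit of Ivanov (2014). For part (1), we solve
\eqref{e:dual} on the high states and use Assumption \ref{a:lc} to show that $\kappa$
is decreasing. Each high state is then in contact with its two prescribed actions.
Each low state is assigned the same line as its high partner.

The difficulty is that $q$ is concave over the low actions, which rewards the mediator
for adding noise at low and middle states. At a low state, this reward must be
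outweighed by the coefficient $c-\kappa$ on the sender's loss. At the middle states a
pointwise comparison fails, and we use (IC) once more: the mean squared distance of
the action from $A$ must increase with the state. Both steps need an upper bound on
the curvature of $q$, which is where Assumption \ref{a:cx} enters.

The optimal outcome has an atomless component of actions, so uniqueness has the
following consequence.

\begin{corollary}
Let Assumptions \ref{a:lc} and \ref{a:cx} hold, let $f$ be strictly increasing, and
let $b<\mu$. No rule with countably many actions is optimal. In particular, optimal
mediation is strictly better than every Crawford--Sobel equilibrium.
\end{corollary}

\section{Small Biases}

Let $L^*(b)$ be the infimum of $L$ over implementable rules. Let $L^c(b)$ be the
smallest loss among Crawford--Sobel equilibria. In these equilibria the state space is
partitioned into intervals, and the receiver takes the conditional mean on each.

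We introduce a second rule, whose noise points upward. Given a top action $\bar a$,
let $\bar\theta=\bar a-2b$. The \emph{upward rule} recommends $\bar a$ at states
$\theta\ge\bar\theta$. At states $\theta<\bar\theta$, it recommends $\bar a$ with
probability $2b\theta/(\bar\theta(\bar a-\theta))$, and $\theta$ otherwise.

\begin{theorem}\label{t:small}
Let $f$ be positive and twice continuously differentiable on all of $[0,1]$.
\begin{enumerate}
\item For small $b$, some upward rule is implementable and has loss
$2b\,\E[\theta(1-\theta)]+O(b^{3/2})$. Under Assumption \ref{a:up}, this is optimal to
leading order, since for every $b$,
\[
L^*(b)\ge2b\,\E[\theta(1-\theta)]-b^2\,\E[(1-\theta)^2].
\]
\item Under Assumption \ref{a:lc}, negative assortative rules have loss
$L^*(b)+O(b^2)$.
\item If Assumption \ref{a:lc} or Assumption \ref{a:up} holds and the prior is not
uniform, then $\limsup_{b\to0}L^*(b)/L^c(b)<1$.
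\end{enumerate}
\end{theorem}

For part (3), note that direct talk with a small bias only pools nearby states. It
therefore responds only to the local slope of $q$. A mediator can pool distant states
with small probability, and so can exploit chords of $q$ that are steeper than its
tangents. The uniform prior hides this gain because there $q$ is affine.

\section{Conclusion}

We have found the optimal mediation rule, at every bias, for a class of increasing
densities, and the optimal loss to leading order for two wider classes. The method is
to price truth-telling and then study the contact set of the resulting persuasion
problem.

Three questions remain open. First, we do not have an exact solution for decreasing or
hump-shaped densities, or for increasing densities that violate Assumption \ref{a:cx}.
Lemma \ref{l:id} still applies to them, but the contact set may be more intricate.
Second, our use of (IC) relies on quadratic losses, although the treatment of obedience
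in KCW does not. Third, GHPS show that under the uniform prior an unmediated
conversation can replace the mediator when $b\le1/8$. We do not know whether any
conversation implements the unique optimum of Theorem \ref{t:main}.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{l:id}}
Integrating $(gf)'\ell$ by parts and using Lemma \ref{l:ic},
\[
\E[c\ell]=\E[\ell]-g(0)f(0)\ell(0)+2\E[g(\theta)(a-\theta-b)].
\]
By (OB) and the identity $(a-\theta)(a-\theta-2b)=(a-\theta-b)^2-b^2$,
\[
\E[(a-\theta)(q(a)-T_\theta(a))]=-2\E[g(\theta)(a-\theta)]+\E[\kappa\ell]-b^2\E[\kappa].
\]
Hence $\E[J]=\E[\ell]-g(0)f(0)\ell(0)-2b\E[g]-b^2\E[\kappa]$. Substituting
$\E[\ell]=L+b^2$ gives \eqref{e:id}.

\subsection{Proof of Theorem \ref{t:exist}}
\emph{Existence.} The function $x\mapsto\E[\theta-x\mid\theta\ge x]$ is continuous,
equals $\mu$ at $0$, and tends to $0$ as $x\to1$. Let $\bar x\in(0,1)$ be the first
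point where it equals $b$. For $x\in[0,\bar x]$, equation \eqref{e:pool} has a unique
solution $y\in(x+b,1]$. This solution is continuous in $x$ and equals $1$ only at
$\bar x$.

Extend $f$ by $f(1)$ to the right of $1$, and take $z$ as the independent variable in
\eqref{e:ode}:
\[
\frac{\mathrm d\theta}{\mathrm dz}=-\frac{bf(z)}{wf(\theta)},\qquad
\frac{\mathrm d\ell}{\mathrm dz}=2(b+w)\frac{\mathrm d\theta}{\mathrm dz}.
\]
Start from $(\theta,\ell)=(y,(y-x)^2)$ at $z=x$, and let $z$ decrease. Where
$\theta>z$ and $\ell>b^2$, the right sides are continuous, and locally Lipschitz in
$(\theta,\ell)$. Both $\theta$ and $\ell$ increase along the way, so
$w\ge((y-x)^2-b^2)/(\theta+b)>0$. Thus, for some constant $C$, we have
$|\mathrm d\theta/\mathrm dz|\le C(\theta+b)$ and
$|\mathrm d\ell/\mathrm dz|\le2b|\mathrm d\theta/\mathrm dz|+C$. The solution therefore
extends to $z=0$. The terminal value of $\theta$ is continuous in $x$, is below $1$ for
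$x=0$, and is above $1$ for $x=\bar x$. So it equals $1$ for some $x\in(0,\bar x)$.
Inverting $\theta(z)$ gives a solution of \eqref{e:pool}--\eqref{e:bc}.

\emph{Implementability.} For any solution, $y>A$, so $\ell(y)>b^2$ and $w>0$ throughout.
Here and below, write
\[
M=\theta-z+b\quad\text{and}\quad k=-z'=\frac{wf(\theta)}{bf(z)}>0.
\]
Differentiating $wM=\ell-b^2$ and using $M'=1+k$ gives
\begin{equation}\label{e:w}
Mw'=2b+w-wk.
\end{equation}
Let $u=M-2b-w$. Then $u(y)=0$, and \eqref{e:w} gives $1-w'=(u+wk)/M$ and
$u'=k+(u+wk)/M$. Hence $u\ge0$, so $p=w/(M-2b)\in(0,1]$ and $\theta-w$ is increasing.

At a high state, the mean action is $m=\theta-w$, and the sender's loss is
$b^2+p((\theta-z)^2-b^2)=b^2+wM=\ell$. Thus $m$ is continuous and increasing on $[0,1]$.
The sender's loss is zero on $[0,x]$ and $(\theta-x)^2$ on $[x,y]$. It is continuous on
$[0,1]$, with derivative $2(\theta+b-m)$ on each of the three intervals. So (IC) holds by
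Lemma \ref{l:ic}. Finally, $\E[q(a)(a-\theta)]$ equals
\[
b\int_0^xq(z+b)f(z)\df z+q(A)\int_x^y(A-\theta)f\df\theta
-\int_y^1q(z(\theta)+b)\,wf\df\theta.
\]
The middle term vanishes by \eqref{e:pool}, and the other two cancel by \eqref{e:ode}.

\subsection{The Multipliers}\label{s:mult}
In this subsection, Assumption \ref{a:lc} holds and $b<\mu$. Fix a negative assortative
rule, and let $L^\circ$ be its loss. Let $\delta=(y-A)/b$, so that $y-x=(1+\delta)b$.
Let $\E_1$ and $\E_2$ denote averages over $[x,y]$ with weights proportional to
$(\theta-x)f$ and $(\theta-A)_+f$, respectively.

\begin{lemma}\label{l:k}
We have $0<\delta\le1$, and $k\ge1/\delta$ on $[y,1)$.
\end{lemma}
\begin{proof}
Since $f$ is increasing, the conditional mean $A$ is at least the midpoint of $[x,y]$.
So $\delta\le1$. Let $\rho=f(\theta)/f(z(\theta))$, which is increasing in $\theta$. By
\eqref{e:pool},
\[
f(x)\frac{b^2}2\le\int_x^A(A-\theta)f\df\theta=\int_A^y(\theta-A)f\df\theta
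\le f(y)\frac{\delta^2b^2}2.
\]
So $\rho(y)\ge1/\delta^2$. As $w(y)=\delta b$, the function $wk=\rho w^2/b$ is at least
$b$ at $y$. By \eqref{e:w}, its derivative is positive wherever $wk\le b$. Hence $wk\ge b$
throughout, and $k^2=\rho wk/b\ge\rho\ge1/\delta^2$.
\end{proof}

\begin{lemma}\label{l:mult}
There are continuous functions $g,\kappa$ on $[x,1]$ such that, writing
$e=3\kappa-2-2\vp g$ and $\bar\kappa=\kappa(y)$:
\begin{enumerate}
\item On $[y,1]$, they solve \eqref{e:dual}, with $g(y)>0$, $g(1)=0$, $\kappa\ge2/3$, and
$e\ge0$.
\item On $[x,y]$, we have $\kappa=\bar\kappa$ and $g(\theta)=g(y)+\bar\kappa(y-\theta)/2$.
Moreover, $e$ is increasing there and $\E_1[e]=0$.
\end{enumerate}
If $f$ is strictly increasing, then $e$ is strictly increasing on $[x,y]$ and positive on
$[y,1]$.
\end{lemma}
\begin{proof}
For $\iota\in\{0,1\}$, let $e=3\kappa-2\iota-2\vp g$, and consider the linear system
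\[
g'=\kappa-\iota-\vp g,\qquad M\kappa'=-e\qquad\text{on }[y,1].
\]
For $\iota=1$ this is \eqref{e:dual}. Extend $g$ and $\kappa$ to $[x,y]$ by the formulas
in (2). Integration by parts and \eqref{e:pool} give
\[
\E_1[(y-\theta)\vp]=\frac{\int_x^y(2\theta-x-y)f\df\theta}{b\int_x^yf\df\theta}=1-\delta.
\]
So $\E_1[e]=0$ is equivalent to
\begin{equation}\label{e:junction}
(2+\delta)\bar\kappa=2\iota+2g(y)\E_1[\vp].
\end{equation}
Impose this condition. The solution is then determined by $(\iota,g(y))$ and is linear in
this pair.

Suppose $g(y)\ge0$. Then $\bar\kappa\ge0$, so $\vp$ and $g$ are non-negative and decreasing
on $[x,y]$. Hence $e$ is increasing there, and $e(y)\ge0$. On $[y,1]$ we have
$3g'=e-\iota-\vp g$, and therefore
\begin{equation}\label{e:e}
e'=-\Big(\frac3M+\frac{2\vp}3\Big)e-2\vp'g+\frac{2\vp}3(\iota+\vp g).
\end{equation}
So, for as long as $g\ge0$, we have $e\ge0$, $\kappa\ge2\iota/3$, and $\kappa'\le0$.

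Let $g_1$ be the solution for $(\iota,g(y))=(0,1)$. Since $(g_1f)'=\kappa f\ge0$ for as
long as $g_1\ge0$, it is positive on $[y,1]$. Let $g_0$ be the solution for
$(\iota,g(y))=(1,0)$. It has $\bar\kappa<1$ by \eqref{e:junction}, so $g_0<0$ just to the
right of $y$.

Let $\gamma=\max_{[y,1]}(-g_0/g_1)>0$, and take the solution for
$(\iota,g(y))=(1,\gamma)$. Then $g=g_0+\gamma g_1$ is non-negative on $[y,1]$ and has a
first zero $\theta_0>y$. Since $\kappa$ is decreasing and
$\int_y^{\theta_0}(\kappa-1)f\df\theta=-\gamma f(y)<0$, we have $\kappa(\theta_0)<1$. Thus
$g'(\theta_0)<0$, which forces $\theta_0=1$.

If $f$ is strictly increasing, then $\vp>0$ on $(0,1)$, so $\vp g$ is strictly decreasing on
$[x,y]$. Hence $e(y)>0$, and \eqref{e:e} gives $e>0$ on $[y,1]$.
\end{proof}

On $[y,1]$ we have $2g'=e-\kappa$ and $\kappa'=-e/M$. It follows that
\begin{equation}\label{e:T}
\frac{\partial T_\theta(a)}{\partial\theta}=\frac{e(\theta)}{M(\theta)}\,
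\big(a-z(\theta)-b\big).
\end{equation}
It also follows that $2g'\ge-\bar\kappa$. Writing $D=\bar\kappa-\kappa\ge0$, we obtain
\begin{equation}\label{e:D}
\begin{aligned}
MD'+3D&=e(y)+2(\vp(y)-\vp(\theta))g(y)+2\vp(\theta)(g(y)-g(\theta))\\
&\le e(y)+2(\vp(y)-\vp(\theta))g(y)+\vp(y)\bar\kappa(\theta-y).
\end{aligned}
\end{equation}

Now define
\[
\hat q(a)=\min_{\theta\in[y,1]}T_\theta(a),\qquad
q(a)=\begin{cases}\hat q(a),&a\le y,\\ T_a(a),&a>y.\end{cases}
\]
Clearly $q\ge\hat q$. By \eqref{e:T}, the minimum is attained at $y$ if $a\ge A$, at $1$ if
$a\le b$, and at $\theta$ if $a=z(\theta)+b$. So $\hat q$ is concave, continuously
differentiable, and affine on each side of $[b,A]$, with
\begin{equation}\label{e:q}
\hat q'(z(\theta)+b)=-\kappa(\theta),\qquad
\hat q''(z(\theta)+b)=-D'(\theta)/k(\theta).
\end{equation}
In particular, $\hat q'$ is Lipschitz. For $\theta\in[0,x]$, set
\[
\kappa(\theta)=-\hat q'(\theta+b),\qquad2g(\theta)=\hat q(\theta+b)+b\hat q'(\theta+b).
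\]
Then $T_\theta$ is the tangent to $\hat q$ at $\theta+b$, and
$2/3\le\kappa(\theta)\le\bar\kappa$. For $\theta\in[x,y]$ we have $T_\theta=T_y$. The two
definitions of $g$ and $\kappa$ therefore agree at $x$, and $g$ is Lipschitz on $[0,1]$. On
$[0,x]$ we have $2g'=-\kappa+b\hat q''(\theta+b)<0$, so $g(0)>0$. Since $f$ is monotone,
$gf$ is absolutely continuous, and Lemma \ref{l:id} applies.

Finally, for $\theta\in[x,y]$ let
\[
K(\theta)=\int_\theta^y(u-x)e(u)f(u)\df u=-\int_x^\theta(u-x)e(u)f(u)\df u.
\]
By Lemma \ref{l:mult}, the two expressions agree and $K\ge0$. If $f$ is strictly increasing,
then $K>0$ on $(x,y)$.

\begin{lemma}\label{l:three}
Let $Q,P\ge0$ satisfy $-\hat q''\le Q$ almost everywhere and
$T_y(a)-\hat q(a)\le P(A-a)^2/2$ for $a\le A$. For any implementable rule, the function
$V(\theta)=\int(a-A)^2\pi(\mathrm da|\theta)$ is increasing on $[x,y]$, and
\begin{equation}\label{e:three}
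\begin{aligned}
L-L^\circ\ge{}&\Big(-\frac{e(x)}2-bQ\Big)\int_0^x\ell f\df\theta\\
&+\frac12\int_x^y\Big(\frac{K}{(\theta-x)^2}-P(A-\theta)_+f\Big)V\df\theta
+\E[J\,\mathbf 1\{\theta>y\}].
\end{aligned}
\end{equation}
Moreover, $J(a,\theta)\ge0$ for $\theta>y$. If $f$ is strictly increasing and $y<\theta<1$,
equality holds only at $a=\theta$ and $a=z(\theta)+b$.
\end{lemma}
\begin{proof}
We compare \eqref{e:id} for the given rule and for the negative assortative rule. The first
term is non-negative for the former and zero for the latter. We split $\E[J]$ into three
parts.

\emph{High states.} Here $c=\kappa$, so $J=(a-\theta)(q(a)-T_\theta(a))$. If $a\le y$, then
$q(a)\le T_\theta(a)$ by the definition of $\hat q$. If $a>y$, then $u\mapsto T_u(a)$ is
increasing by \eqref{e:T}, so $T_a(a)-T_\theta(a)$ weakly has the sign of $a-\theta$. Thus
$J\ge0$, with equality at the two actions used by the negative assortative rule. If $e>0$,
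then \eqref{e:T} makes the inequality strict at all other actions.

\emph{Low states.} Let $s=\theta+b$ and $G=T_\theta(a)-\hat q(a)$. Then
$0\le G\le Q(a-s)^2/2$. For $a>s$ we also have $G\le(\bar\kappa-\kappa(\theta))(a-s)$, because
$\hat q'\ge-\bar\kappa$. Since $q\ge\hat q$, with equality unless $a>y>\theta$,
\[
(a-\theta)(q(a)-T_\theta(a))\ge-bG-(a-s)G
\ge-\Big(\frac{bQ}2+\bar\kappa-\kappa\Big)(a-s)^2.
\]
Next, $c-\kappa=1+g'+\vp g-\kappa\ge1+\vp g-3\kappa/2-bQ/2$. Using $\kappa\le\bar\kappa$ and
$\vp(\theta)g(\theta)\ge\vp(x)g(x)$, we get
\[
J\ge\Big(1+\vp g-\frac\kappa2-\bar\kappa-bQ\Big)(a-s)^2
\ge\Big(-\frac{e(x)}2-bQ\Big)(a-s)^2.
\]
The negative assortative rule has $a=s$ and $J=0$. This gives the first term of
\eqref{e:three}.

\emph{Middle states.} Here $c-\kappa=-e/2$ and $T_\theta=T_y$. The difference $q-T_y$ is
non-positive below $A$, zero on $[A,y]$, and non-negative above $y$. So
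$(a-\theta)(q(a)-T_y(a))$ can be negative only if $\theta<a<A$, and it is always at least
$-P(A-\theta)_+(a-A)^2/2$. Let $\Delta(\theta)=(\theta-x)^2-\ell(\theta)$. The middle states
contribute to $L-L^\circ$ at least
\[
\frac12\int_x^ye\Delta f\df\theta-\frac P2\int_x^y(A-\theta)_+Vf\df\theta.
\]
The loss of type $\theta$ from reporting $\theta'$ is
$V(\theta')-2(\theta-x)(m(\theta')-A)+(\theta-x)^2$. For $x\le\theta<\theta'$, (IC) thus gives
\[
V(\theta')-V(\theta)\ge2(\theta-x)(m(\theta')-m(\theta))\ge0.
\]
By Lemma \ref{l:ic}, $\Delta'=2(m-A)$ almost everywhere. Hence $V=(\theta-x)\Delta'-\Delta$,
which says that $(\Delta/(\theta-x))'=V/(\theta-x)^2$. Integrating by parts,
\[
\int_x^ye\Delta f\df\theta=-\int_x^yK'\frac{\Delta}{\theta-x}\df\theta
=\int_x^y\frac{KV}{(\theta-x)^2}\df\theta.
\]
The boundary terms vanish because $K(y)=0$ and $K(\theta)=O((\theta-x)^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
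We first bound the curvature of $\hat q$.

\begin{lemma}\label{l:curv}
Under Assumptions \ref{a:lc} and \ref{a:cx}, the constants in Lemma \ref{l:three} can be chosen
so that $bQ\le-3e(x)/8$ and $bP\le\E_2[e]$.
\end{lemma}
\begin{proof}
\emph{Step 1: moments.} Let $d_j=\E_j[y-\theta]$ for $j=1,2$. Replacing the increasing
function $f$ by a constant raises these averages. Hence
\begin{equation}\label{e:dup}
d_1\le(1+\delta)b/3\quad\text{and}\quad d_2\le\delta b/3.
\end{equation}
Let $Y$ be distributed as $y-\theta$ conditional on $\theta\in[x,y]$. Then $\E[Y]=\delta b$ and
$bd_1=(y-x)\E[Y]-\E[Y^2]$. The density of $Y$ is decreasing, so
$\E[Y^2]\le\frac23(y-x)\E[Y]$. It is also log-concave, and a non-negative random variable with
a log-concave density satisfies $\E[Y^2]\le2\E[Y]^2$ (Barlow and Proschan 1965). Therefore
\[
d_1\ge\delta b\max\{(1+\delta)/3,\,1-\delta\}.
\]
We claim that
\begin{equation}\label{e:gap}
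d_1-d_2\ge\max\Big\{\frac{\delta d_1}{2+\delta},\ \frac{\delta^2b}{1+4\delta}\Big\}.
\end{equation}
The first bound holds because $d_2\le d_1/(1+\delta)$. For the second, note that
$d_1-d_2\ge\delta b\max\{\delta/3,\,2/3-\delta\}$. If $\delta\ge1/2$, then
$\delta/3\ge\delta/(1+4\delta)$. If $\delta\le1/2$, then
$2/3-\delta\ge1/6\ge\delta/(1+4\delta)$.

\emph{Step 2: middle states.} On $[x,y]$, both $\vp$ and $g$ are non-negative, decreasing, and
convex. So their product is convex, and $e$ is concave. The slope
\[
r(\theta)=\frac{e(y)-e(\theta)}{y-\theta}
\]
is thus decreasing, with limit $\sigma=-2\vp'(y)g(y)+\vp(y)\bar\kappa\ge0$ at $y$.

Let $R=e(y)/d_1$. Since $\E_1[e]=0$, the number $R$ is the average of $r$ with weight
$(\theta-x)(y-\theta)f$. Hence $\sigma\le R\le r(x)$. Multiplying this weight by the increasing
function $(\theta-A)_+/(\theta-x)$ lowers the average of $r$, so $e(y)-\E_2[e]\le Rd_2$. With
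\eqref{e:dup}, these facts give
\begin{equation}\label{e:R}
-e(x)\ge R(y-x-d_1)\ge\tfrac23R(1+\delta)b,\qquad\E_2[e]\ge R(d_1-d_2).
\end{equation}

\emph{Step 3: high states.} Let $\tau=\theta-y\ge0$. Convexity of $\vp$ gives
$\vp(y)-\vp(\theta)\le-\vp'(y)\tau$. So \eqref{e:D} and Lemma \ref{l:k} imply
\begin{equation}\label{e:DM}
MD'+3D\le R(d_1+\tau),\qquad M\ge(2+\delta)b+(1+1/\delta)\tau.
\end{equation}
Drop the term $3D$, and use \eqref{e:q}, $k\ge1/\delta$, \eqref{e:dup}, and $\delta\le1$. This
yields
\[
-b\hat q''\le R\max\Big\{\frac{\delta d_1}{2+\delta},\ \frac{\delta^2b}{1+\delta}\Big\}
\le\frac{R(1+\delta)b}4.
\]
By \eqref{e:R}, the constant $Q=R(1+\delta)/4$ has the required property.

Next, let
\[
S=R\max\Big\{\frac{d_1}{(2+\delta)b},\ \frac{\delta}{1+4\delta}\Big\}.
\]
The bound on $M$ in \eqref{e:DM} gives $MS+3S\tau\ge R(d_1+\tau)$. So $v=D-S\tau$ satisfies
$Mv'+3v\le0$ and $v(y)=0$, whence $D\le S\tau$. By Lemma \ref{l:k},
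$\tau\le\delta(x-z(\theta))$. So \eqref{e:q} gives $\hat q'(a)-\hat q'(A)\le\delta S(A-a)$ for
$a\in[b,A]$. This also holds for $a<b$, where $\hat q'$ is constant. Integrating, we may take
$P=\delta S$. By \eqref{e:gap} and \eqref{e:R}, $bP\le R(d_1-d_2)\le\E_2[e]$.
\end{proof}

\emph{Part (1): optimality.} Take $Q$ and $P$ from Lemma \ref{l:curv}. The coefficient in the
first term of \eqref{e:three} is at least $-e(x)/8\ge0$, and the third term is non-negative.
For the second term, Fubini's theorem, Lemma \ref{l:curv}, and \eqref{e:pool} give
\[
\int_A^y\frac{K}{(\theta-x)^2}\df\theta=\frac1b\int_A^y(\theta-A)ef\df\theta
\ge P\int_A^y(\theta-A)f\df\theta=P\int_x^A(A-\theta)f\df\theta.
\]
Let $V_0$ be the left limit of $V$ at $A$. Since $V$ is increasing, twice the second term is at
least
\begin{equation}\label{e:slack}
\int_x^A\frac{KV}{(\theta-x)^2}\df\theta+\int_A^y\frac{K(V-V_0)}{(\theta-x)^2}\df\theta\ge0.
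\end{equation}
Hence $L\ge L^\circ$.

\emph{Part (1): uniqueness.} Let $f$ be strictly increasing, and suppose $L=L^\circ$. All three
terms of \eqref{e:three} must vanish. Since $e(x)<0$, almost every low state has $\ell=0$, and
so receives $\theta+b$. Since $K>0$, \eqref{e:slack} gives $V=0$ on $(x,A)$, then $V_0=0$, and
then $V=0$ on $(A,y)$. So the middle states receive $A$, and $\ell(y)=(y-x)^2$ by continuity.

Almost every high state receives only the actions $\theta$ and $z(\theta)+b$. For such a lottery,
$\ell=b^2+(\theta-m)M$. Lemma \ref{l:ic} then gives $\ell'=2b+2(\ell-b^2)/M$ almost everywhere.
This linear equation and the value $\ell(y)$ determine $\ell$. They therefore determine $m$, and
hence the lottery, at almost every high state.

\emph{Part (2).} Let $\Delta(\theta)=(\theta+b-\mu)^2-\ell(\theta)$. Then $\Delta'=2(m-\mu)$. By
(OB), $\E[m]=\mu$ and $\E[\Delta]=\operatorname{Var}(\theta)-L=\operatorname{Var}(a)$. Since
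$m(0)\le\mu\le b$, we have $\Delta(0)\le2(b-\mu)(m(0)-\mu)\le0$. Hence
\[
\operatorname{Var}(a)=\Delta(0)+2\,\E\Big[\frac{1-F}{f}\,(m-\mu)\Big]\le0,
\]
because $(1-F)/f$ is decreasing and $m-\mu$ is increasing with mean zero.

\subsection{Proof of Theorem \ref{t:small}}
Below, $C$ denotes constants that depend only on $f$.

\emph{Part (1).} Let $2b<\bar a\le1$. The probabilities in the upward rule lie in $[0,1]$. For
$\theta\le\bar\theta$, the rule has
\[
m=\theta+2b\theta/\bar\theta\quad\text{and}\quad
\ell=b^2+2b\theta(\bar\theta-\theta)/\bar\theta.
\]
For $\theta\ge\bar\theta$, it has $m=\bar a$ and $\ell=(\bar a-\theta-b)^2$. So (IC) holds by
Lemma \ref{l:ic}. Condition (OB) reduces to
\[
\int_0^{\bar\theta}\frac{2b\theta}{\bar\theta}f\df\theta
+\int_{\bar\theta}^1(\bar a-\theta)f\df\theta=0.
\]
The left side is continuous in $\bar a$, positive at $\bar a=1$, and at most
$2b-(\min f)(1-\bar a)^2/2$. For small $b$, it therefore has a zero with $1-\bar a\le C\sqrt b$.
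The loss of the resulting rule is
\[
\int_0^{\bar\theta}\frac{2b\theta}{\bar\theta}(\bar a-\theta)f\df\theta
+\int_{\bar\theta}^1(\bar a-\theta)^2f\df\theta=2b\,\E[\theta(1-\theta)]+O(b^{3/2}).
\]

For the lower bound, let
\[
\kappa(\theta)=2\int_0^1(1-u)^2\frac{f(\theta+u(1-\theta))}{f(\theta)}\df u,\qquad
g=\frac{(1-\theta)\kappa}2,\qquad q(a)=(1-a+2b)\kappa(a).
\]
With $t=\theta+u(1-\theta)$, the derivative of $\ln(f(t)/f(\theta))$ in $\theta$ is
\[
\frac{(1-t)\vp(t)-(1-\theta)\vp(\theta)}{1-\theta}.
\]
So Assumption \ref{a:up} makes $\kappa$ increasing. It is constant only if $(1-\theta)\vp$ is
constant, and hence zero, which means that the prior is uniform. From
$gf=(1-\theta)^{-2}\int_\theta^1(1-t)^2f(t)\df t$, we get $c=\kappa$,
$\E[g]=\E[\theta(1-\theta)]$, and $\E[\kappa]-1=-g(0)f(0)=-\E[(1-\theta)^2]$. Finally,
\[
J=(a-\theta)(1-a+2b)(\kappa(a)-\kappa(\theta))\ge0,
\]
and \eqref{e:id} gives the bound.

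\emph{Part (2).} Use the multipliers of Section \ref{s:mult}. We have
$g(y)f(y)=\int_y^1(1-\kappa)f\df\theta\le1/3$. So $g(y)\le C$, and $\bar\kappa\le C$ by
\eqref{e:junction}. On $[x,y]$, the function $e$ is thus $C$-Lipschitz, and $\E_1[e]=0$ gives
$|e|\le Cb$. By \eqref{e:D}, $MD'\le C(b+\theta-y)\le CM$. By \eqref{e:q} and $k\ge1$, we may
take $Q=P=C$ in Lemma \ref{l:three}. Since $e(x)\le0$, $K\ge0$, and $V\le2\ell+2b^2$ on $[x,A]$,
every implementable rule satisfies
\[
L-L^\circ\ge-Cb\,(\E[\ell]+b^2)=-Cb\,(L+2b^2).
\]
The upward rule shows that $L^*(b)\le Cb$. Hence $L^\circ\le L^*(b)+Cb^2$.

\emph{Part (3).} We first bound the loss from direct talk. This step is related to Dilm\'e
(2022), and we include a proof for completeness. Let
\[
g^c(\theta)=\tfrac13f(\theta)^{-1/3}\int_\theta^1f(t)^{1/3}\df t,
\]
which solves $1+3g'+\vp g=0$ with $g(1)=0$. Apply Lemma \ref{l:id} with $g=g^c$, $\kappa=-2g'$,
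and $q=2g+2b\kappa$. Then $c=\kappa$, and Taylor's theorem gives
$|J|\le C(|a-\theta|+b)(a-\theta)^2$. A partition interval of length $h$ contributes at least
$(\min f)h^3/12$ to the loss. So along any sequence $b\to0$ with $L^c(b)/b$ bounded, $|a-\theta|$
tends to zero uniformly, and $\E[J]=o(b)$. By \eqref{e:id},
\[
\liminf_{b\to0}L^c(b)/b\ge2\E[g^c].
\]

It remains to show that $\limsup_{b\to0}L^*(b)/b<2\E[g^c]$. For any Lipschitz $g$ with $g(1)=0$,
let $\Lambda=1+3g'+\vp g$. Then $(f^{1/3}(g-g^c))'=f^{1/3}\Lambda/3$, so
\begin{equation}\label{e:cmp}
\E[g^c-g]=\int_0^1\Lambda W\df\theta,\qquad\text{where }
W(\theta)=\tfrac13f(\theta)^{1/3}\int_0^\theta f(t)^{2/3}\df t.
\end{equation}

Under Assumption \ref{a:up}, take $g$ from part (1). Then $L^*(b)/b\to2\E[g]$, and
$\Lambda=(1-\theta)\kappa'$ is non-negative and not identically zero. So \eqref{e:cmp} is
positive.

Under Assumption \ref{a:lc}, take $g$ from Section \ref{s:mult}. By \eqref{e:id} and the bounds
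in part (2), $L^\circ=2b\E[g]+O(b^2)$. On $[y,1]$ we have $\Lambda=e\ge0$. On $[x,y]$ we have
$\Lambda=-e/2\ge-Cb$. On $[0,x]$, using $e(x)\le0$ and $g'\le-1/3$,
\[
\Lambda\ge1+\vp g-\tfrac32\bar\kappa-Cb\ge\vp(\theta)g(\theta)-\vp(x)g(x)-Cb
\ge\tfrac13\vp(\theta)(x-\theta)-Cb.
\]
Lemma \ref{l:k} gives $x=\int_y^1k\df\theta\ge1-y\ge1-x-2b$, so $x\ge1/2-b$. Since the prior is
not uniform, $\vp>0$ near $0$. Hence \eqref{e:cmp} is bounded away from zero as $b\to0$, which
completes the proof.

\end{document}
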